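\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathscr{H}}
\newcommand{\Fis}{\mathscr{I}}
\newcommand{\Prob}{\mathscr{M}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Var}{Var}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
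\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\title{A short proof of the weak error bound for a nonlinear SPDE approximation of the Dean--Kawasaki equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Djurdjevac, Kremp and Perkowski showed that a regularized Dean--Kawasaki equation with It\^o noise is well posed, preserves positivity and mass, satisfies an entropy estimate, and approximates $N$ independent Brownian particles with a weak error of order $N^{-1-1/(d/2+1)}\log N$. We give a short proof of the whole theorem from Fourier series, finite-dimensional It\^o calculus and Banach's fixed point theorem. It uses no variational theory, no comparison principle and no Laplace duality.
\end{abstract}

\section{Introduction}

The empirical measure $\mu^N$ of $N$ independent Brownian particles on the torus $\T^d$ formally obeys the equation of Dean \cite{Dean} and Kawasaki \cite{Kaw},
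\begin{equation}\label{eq:DK}
\partial_t\mu^N=\frac12\Delta\mu^N+\frac1{\sqrt N}\nabla\cdot\big(\sqrt{\mu^N}\,\xi\big),
\end{equation}
driven by an $\R^d$-valued space-time white noise $\xi$. This equation has only atomic solutions \cite{KLvR}, so it has to be regularized before it can serve as a continuum model. Djurdjevac, Kremp and Perkowski \cite{DKP} keep finitely many Fourier modes of the noise and replace the square root by a Lipschitz function. Their main theorem says that the resulting SPDE has a unique solution $\tilde\mu^N$, that this solution remains a probability density and satisfies an entropy estimate, and that
\[
\abs[\big]{\E[e^{\langle\tilde\mu^N_t,\varphi\rangle}]-\E[e^{\langle\mu^N_t,\varphi\rangle}]}\lesssim_\varphi N^{-1-\frac1{d/2+1}}(t+\log N)
\]
for smooth $\varphi$ and arbitrary initial positions of the particles.

The purpose of this note is to prove the same theorem more simply. We replace three of the main parts of the original argument.

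\emph{Well-posedness.} In \cite{DKP} a transformed equation is solved by the variational theory of monotone SPDEs. The regularity of the solution is then recovered through Galerkin approximations, an energy estimate, weak compactness and a separate argument for continuity in time. Here a single identity for scalar Ornstein--Uhlenbeck processes, \eqref{eq:key} below, shows that the Picard map preserves a ball of $H^1$-valued processes and contracts it in $L^2$. Its fixed point is global in time and already has the required regularity.

\emph{Positivity.} In \cite{DKP} a comparison principle gives positivity, and the entropy estimate is proved afterwards. We approximate the entropy by convex functions whose limit is $+\infty$ on the negative half-line. Positivity is then part of the entropy estimate.

\emph{Weak error.} In \cite{DKP} the Laplace transform of $\mu^N$ is computed by duality with a Hamilton--Jacobi equation, whose solution is controlled by the Cole--Hopf transform. We only use the linear heat flow. Both $\mu^N$ and $\tilde\mu^N$ have fluctuations of variance $O(1/N)$, so Taylor's formula gives the same two-term expansion for both, up to $O(t/N^2)$ and the error in the quadratic variation. Our bound on this last error by the Fisher information and our treatment of the initial condition are those of \cite{DKP}. Both are short, and we include their proofs.

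Section~\ref{sec:pre} fixes the setting and states the theorem. Section~\ref{sec:well} contains the fixed point argument and the entropy estimate, and Section~\ref{sec:error} the weak error estimate. The comparison principle and the more general noises of \cite[Section~3]{DKP} are not part of the main theorem and are not treated here.

\paragraph{Related literature and origin of the arguments}
Konarovskyi, Lehmann and von Renesse \cite{KLvR} interpreted \eqref{eq:DK} as a martingale problem and found the Laplace duality. Fehrman and Gess \cite{FG} solved the equation with correlated Stratonovich noise, and their entropy estimate inspired the one in \cite{DKP}. The only other proof of the above rate that we know of is due to Djurdjevac, Ji and Perkowski \cite{DJP}. It allows mean-field interactions and general smooth observables, and it combines the variational approach with Kolmogorov equations on the space of probability measures. Damnjanovi\'c, Djurdjevac and Perkowski \cite{DDP} use Laplace duality to study a different regularization, which gives up positivity and converges faster when the density is bounded below. Weak error bounds for discretizations are proved in \cite{CF,CFIR,ACS,CWZ}.

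Each of our tools is known in another setting. Contraction arguments for small gradient noise are classical, see \cite{DPZ}, and contracting a strong ball in a weak norm is a device familiar from Kato \cite{Kato}. The contraction estimate is the Fourier counterpart of the monotonicity estimate in \cite[Lemma~3.6]{DKP}. Deducing non-negativity from an entropy goes back to Bernis and Friedman \cite{BF}, and the quadratic continuation of $r\log r$ is used for this purpose by Barrett and S\"uli \cite{BS}, among others. Testing against the backward heat flow is the starting point of Cornalba and Fischer \cite{CF}, and Lemma~\ref{lem:expansion} can be read as the beginning of their recursion, closed by Taylor's formula. Our contribution is to show that these tools suffice for the full theorem of \cite{DKP}, under the same parabolicity condition.

\section{Preliminaries and statement of the main result}\label{sec:pre}

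Let $\T^d=\R^d/\Z^d$ and let $\Prob$ be the set of probability measures on $\T^d$ with the weak topology. We identify densities with measures and write $\langle\mu,\varphi\rangle=\int\varphi\,d\mu$. Integrals without a domain are over $\T^d$, and $\norm{\cdot}$ is the norm of $L^2=L^2(\T^d)$. We set $e_k(x)=e^{2\pi ik\cdot x}$, $\hat g(k)=\langle g,e_{-k}\rangle$ and $P_t=e^{t\Delta/2}$. The entropy and the Fisher information of $u\ge0$ are
\[
\Ent(u)=\int u\log u,\qquad \Fis(u)=\int\frac{\abs{\nabla u}^2}{u},
\]
with $0\log0=0$ and $0/0=0$. Filtrations satisfy the usual conditions, and initial conditions are deterministic.

\begin{definition}\label{def:DK}
Let $x^1,\dots,x^N\in\T^d$. A martingale solution of \eqref{eq:DK} is a continuous adapted $\Prob$-valued process $\mu^N$ with $\mu^N_0=\frac1N\sum_i\delta_{x^i}$ such that, for every $\psi\in C^\infty(\T^d)$,
\[
\langle\mu^N_t,\psi\rangle-\frac12\int_0^t\langle\mu^N_s,\Delta\psi\rangle\,ds
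\]
is a martingale with quadratic variation $\frac1N\int_0^t\langle\mu^N_s,\abs{\nabla\psi}^2\rangle\,ds$.
\end{definition}

By It\^o's formula, the empirical measure of independent Brownian motions started at the $x^i$ is such a process. We will not need to know that it is the only one.

The approximation depends on parameters $M=M_N\ge1$ and $\delta=\delta_N>0$. Let $\Lambda$ be the set of $k\in\Z^d$ of norm at most $M$; either the Euclidean or the maximum norm may be used in this definition. The truncated noise is
\[
W^N_t=\sum_{k\in\Lambda}e_kB^k_t ,
\]
where the $B^k$ are $\mathbb C^d$-valued Brownian motions with $\overline{B^k}=B^{-k}$ and with the white noise normalization $[B^{k,i},\overline{B^{l,j}}]_t=t\,\mathbf 1_{k=l}\mathbf 1_{i=j}$. The regularized equation is
\begin{equation}\label{eq:rDK}
d\tilde\mu^N_t=\frac12\Delta\tilde\mu^N_t\,dt+\frac1{\sqrt N}\nabla\cdot\big(f(\tilde\mu^N_t)\,dW^N_t\big).
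\end{equation}
The following conditions, taken from \cite{DKP}, are in force throughout.

\begin{assumption}\label{ass}
The function $f=f_\delta\in C^1(\R)$ satisfies $\norm{f'}_\infty^2\le C_N/\delta$ and, with $c$ independent of $N$,
\begin{equation}\label{eq:f}
f(r)^2\le cr,\qquad f'(r)^2\le\frac cr,\qquad \abs{f(r)^2-r}\le c\delta\qquad\text{for all }r>0 .
\end{equation}
In particular $f(0)=0$. Moreover, the parabolicity condition holds:
\[
\theta=\theta_N:=\frac{C_N(2M+1)^d}{N\delta}<1 .
\]
\end{assumption}

\begin{definition}\label{def:sol}
A solution of $du=\frac12\Delta u\,dt+\nabla\cdot(g\,dW^N)$ is a real adapted process $u$ with paths in $C([0,T],L^2)\cap L^2([0,T],H^1)$ for every $T>0$, such that for all $\psi\in H^1$
\[
\langle u_t,\psi\rangle=\langle u_0,\psi\rangle-\frac12\int_0^t\langle\nabla u_s,\nabla\psi\rangle\,ds+\sum_{k\in\Lambda}\int_0^t\langle\nabla(g_se_k),\psi\rangle\cdot dB^k_s .
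\]
Equation \eqref{eq:rDK} is the case $g=N^{-1/2}f(u)$. The noise is given in advance, and uniqueness means pathwise uniqueness.
\end{definition}

To compare the two processes, fix an even probability density $\rho\in C_c^\infty(\R^d)$ and take
\begin{equation}\label{eq:init}
\tilde\mu^N_0=\rho^N*\mu^N_0,\qquad \rho^N(x)=\sum_{j\in\Z^d}N^d\rho(N(x+j)).
\end{equation}

\begin{theorem}[{Main result, cf.\ \cite[Theorem 2.3]{DKP}}]\label{thm:main}
Let $\tilde\mu^N_0\in L^2$ be non-negative, with mass $m=\norm{\tilde\mu^N_0}_{L^1}$.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:rDK} has a unique solution. Almost surely, $\tilde\mu^N_t\ge0$ and $\norm{\tilde\mu^N_t}_{L^1}=m$ for all $t\ge0$.
\item[(ii)] With $\lambda=\frac14(1-\theta)$ and $C_0=2\pi^2d\,3^dc$, we have for all $T>0$
\begin{equation}\label{eq:ent-sup}
\sup_{t\le T}\E[\Ent(\tilde\mu^N_t)]+\lambda\int_0^T\E[\Fis(\tilde\mu^N_t)]\,dt\le\frac32\Big(\Ent(\tilde\mu^N_0)+C_0\frac{TM^{d+2}}N\Big)-\frac12m\log m .
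\end{equation}
\item[(iii)] Suppose that $M_N=\delta_N^{-1/2}$, $\delta_N\simeq N^{-\frac1{d/2+1}}$ and $\sup_N\theta_N<1$. Let $\mu^N$ be a martingale solution of \eqref{eq:DK} and let $\tilde\mu^N_0$ be given by \eqref{eq:init}. Then for $\varphi\in C^\infty(\T^d)$ and $F(\mu)=\exp\langle\mu,\varphi\rangle$,
\begin{equation}\label{eq:rate}
\abs{\E[F(\tilde\mu^N_t)]-\E[F(\mu^N_t)]}\lesssim_\varphi N^{-1-\frac1{d/2+1}}(t+\log N),
\end{equation}
uniformly in $t>0$, $N\ge2$ and $x^1,\dots,x^N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (ii) are proved in Proposition~\ref{prop:entropy}, and part (iii) in Theorem~\ref{thm:error}.
\end{proof}

The last term in \eqref{eq:ent-sup} vanishes for probability densities, which is the case treated in \cite[Proposition~4.2]{DKP}, and it may be dropped whenever $m\ge1$. For smaller masses it cannot be dropped in general, see Remark~\ref{rem:mass}.

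\section{Well-posedness and positivity for the regularized equation}\label{sec:well}

Put $K=(2M+1)^d$ and $a=4\pi^2dM^2$, so that $\#\Lambda\le K$ and $\abs{2\pi k}^2\le a$ on $\Lambda$. For real $g\in H^1$ we have $\abs{\nabla(ge_k)}^2=\abs{\nabla g+2\pi ikg}^2=\abs{\nabla g}^2+\abs{2\pi k}^2g^2$, with no cross term. Hence
\begin{equation}\label{eq:noise}
\sum_{k\in\Lambda}\abs{ge_k}^2\le Kg^2,\qquad \sum_{k\in\Lambda}\abs{\nabla(ge_k)}^2\le K\big(ag^2+\abs{\nabla g}^2\big).
\end{equation}

\subsection{Well-posedness}

For real predictable processes we use two norms that match \eqref{eq:noise}:
\[
\tn{g}_0^2=\E\int_0^\infty e^{-at}\norm{g_t}^2\,dt,\qquad \tn{g}_1^2=\E\int_0^\infty e^{-at}\big(a\norm{g_t}^2+\norm{\nabla g_t}^2\big)\,dt .
\]

\begin{lemma}\label{lem:linear}
Let $z_0\in L^2$ and $\tn g_1<\infty$. Then $dz=\frac12\Delta z\,dt+\nabla\cdot(g\,dW^N)$ has a unique solution. It satisfies $\E[\sup_{t\le T}\norm{z_t}^2]<\infty$ for all $T$, and
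\begin{equation}\label{eq:linear}
\tn z_1^2\le\norm{z_0}^2+K\tn g_1^2,\qquad \tn z_0^2\le a^{-1}\norm{z_0}^2+K\tn g_0^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega_n=\abs{2\pi n}^2$ for $n\in\Z^d$. The equation tested with $e_{-n}$ is a scalar linear SDE, whose only solution is
\begin{equation}\label{eq:OU}
\hat z_t(n)=e^{-\omega_nt/2}\hat z_0(n)+\int_0^te^{-\omega_n(t-s)/2}\,dV^n_s,\qquad V^n_t=\sum_{k\in\Lambda}\int_0^t\widehat{g_se_k}(n)\,2\pi in\cdot dB^k_s .
\end{equation}
This proves uniqueness, and for existence we define $z$ by \eqref{eq:OU}. With $q_n(s)=\sum_{k\in\Lambda}\E\abs{\widehat{g_se_k}(n)}^2$, It\^o's isometry gives
\[
\E\abs{\hat z_t(n)}^2=e^{-\omega_nt}\abs{\hat z_0(n)}^2+\omega_n\int_0^te^{-\omega_n(t-s)}q_n(s)\,ds .
\]
Integrating against $e^{-at}\,dt$, we obtain
\begin{equation}\label{eq:key}
(a+\omega_n)\int_0^\infty e^{-at}\,\E\abs{\hat z_t(n)}^2\,dt=\abs{\hat z_0(n)}^2+\omega_n\int_0^\infty e^{-at}q_n(t)\,dt .
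\end{equation}
By Parseval's identity and \eqref{eq:noise},
\[
\sum_n\omega_nq_n(t)\le K\,\E\big[a\norm{g_t}^2+\norm{\nabla g_t}^2\big],\qquad \sum_nq_n(t)\le K\,\E\norm{g_t}^2 .
\]
So summing \eqref{eq:key} over $n$ gives the first bound in \eqref{eq:linear}, and dividing by $a+\omega_n$ before summing gives the second.

Integration by parts in \eqref{eq:OU} shows that $\sup_{t\le T}\abs{\hat z_t(n)}\le\abs{\hat z_0(n)}+2\sup_{t\le T}\abs{V^n_t}$. By Doob's inequality,
\[
\sum_n\E\Big[\sup_{t\le T}\abs{\hat z_t(n)}^2\Big]\lesssim\norm{z_0}^2+\int_0^T\sum_n\omega_nq_n(t)\,dt<\infty .
\]
This gives the moment bound and shows that the Fourier series of $z$ converges almost surely in $C([0,T],L^2)$. Its sum is real, since $\hat z_t(-n)=\overline{\hat z_t(n)}$. The weak formulation holds for trigonometric polynomials by construction, and for $\psi\in H^1$ by density.
\end{proof}

\begin{proposition}\label{prop:wp}
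Let $b\colon\R\to\R$ be $L$-Lipschitz, with $b(0)=0$ and $KL^2\le\theta$. For every $u_0\in L^2$ the equation $du=\frac12\Delta u\,dt+\nabla\cdot(b(u)\,dW^N)$ has a unique solution, and $\tn{b(u)}_1<\infty$.
\end{proposition}

\begin{proof}
For $u\in H^1$ we have $\abs{b(u)}\le L\abs u$ and $\abs{\nabla b(u)}\le L\abs{\nabla u}$ almost everywhere. So for a process $u$ with $\tn u_1<\infty$ we have $\tn{b(u)}_1\le L\tn u_1$, and we can define $\Phi(u)$ as the solution from Lemma~\ref{lem:linear} with $z_0=u_0$ and $g=b(u)$. By \eqref{eq:linear} and linearity,
\[
\tn{\Phi(u)}_1^2\le\norm{u_0}^2+\theta\tn u_1^2,\qquad \tn{\Phi(u)-\Phi(v)}_0^2\le\theta\tn{u-v}_0^2 .
\]
Thus $\Phi$ maps the ball $\{v:\tn v_1^2\le\norm{u_0}^2/(1-\theta)\}$ to itself and contracts it for $\tn\cdot_0$. The ball is complete for $\tn\cdot_0$, by Fatou's lemma applied to the sum over Fourier modes. Banach's theorem gives a fixed point $u$, and its continuous version $\Phi(u)$ is a solution.

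Now let $u,v$ be any two solutions, and let $\tau$ be the first time at which $\int_0^t(\norm{u_s}_{H^1}^2+\norm{v_s}_{H^1}^2)\,ds$ reaches $\ell$. Take $z$ from Lemma~\ref{lem:linear} with $z_0=0$ and $g=\mathbf 1_{[0,\tau]}(b(u)-b(v))$. On $[0,\tau]$ the Fourier coefficients of $u-v$ are given by \eqref{eq:OU}, so $u-v=z$ there. Therefore
\[
\tn{\mathbf 1_{[0,\tau]}(u-v)}_0^2\le\tn z_0^2\le\theta\,\tn{\mathbf 1_{[0,\tau]}(u-v)}_0^2<\infty .
\]
Hence $u=v$ on $[0,\tau]$, and $\tau\to\infty$ as $\ell\to\infty$.
\end{proof}

\subsection{Positivity and the entropy estimate}

We need a standard It\^o formula, cf.\ \cite{Par}. In expectation it follows directly from the finite-dimensional one.

\begin{lemma}\label{lem:ito}
Let $z$ and $g$ be as in Lemma~\ref{lem:linear}, and let $\beta\in C^2(\R)$ have a bounded second derivative. Then
\[
\E\int\beta(z_t)=\int\beta(z_0)+\frac12\,\E\int_0^t\!\!\int\beta''(z_s)\Big(\sum_{k\in\Lambda}\abs{\nabla(g_se_k)}^2-\abs{\nabla z_s}^2\Big)\,ds .
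\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto the Fourier modes $\abs n\le\ell$. Apply It\^o's formula to the function $\int\beta(\Pi z_t)$ of these finitely many modes, and integrate by parts in the term with the Laplacian. The stochastic integral has quadratic variation at most a constant times $(1+\sup_{s\le t}\norm{z_s}^2)\int_0^t\norm{g_s}_{H^1}^2\,ds$. The square root of this bound is integrable, so the stochastic integral has mean zero. We obtain the claim with $\Pi z$ and $\Pi\nabla(ge_k)$ in place of $z$ and $\nabla(ge_k)$.

As $\ell\to\infty$, the expression in parentheses converges in $L^1(\Omega\times[0,t]\times\T^d)$, and $\beta''(\Pi z)\to\beta''(z)$ boundedly in measure. The other two terms converge because $\beta'$ has linear growth and $\Pi z_s\to z_s$ in $L^2(\Omega\times\T^d)$ for $s\in\{0,t\}$.
\end{proof}

\begin{proposition}[Positivity, mass and entropy]\label{prop:entropy}
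Parts (i) and (ii) of Theorem~\ref{thm:main} hold. Moreover, for every $t\ge0$,
\begin{equation}\label{eq:ent}
\E[\Ent(\tilde\mu^N_t)]+2\lambda\int_0^t\E[\Fis(\tilde\mu^N_s)]\,ds\le\Ent(\tilde\mu^N_0)+C_0\frac{tM^{d+2}}N .
\end{equation}
\end{proposition}

\begin{proof}
Let $u$ be the solution from Proposition~\ref{prop:wp} with $u_0=\tilde\mu^N_0$ and $b(r)=N^{-1/2}f(r^+)$, where $r^+=r\vee0$. By \eqref{eq:noise} and \eqref{eq:f},
\[
\sum_{k\in\Lambda}\abs{\nabla(b(u)e_k)}^2\le\theta\abs{\nabla u}^2+\frac{cKa}N\,u^+ .
\]
For $\epsilon>0$ define
\[
\beta_\epsilon(r)=\int_1^r\frac{r-y}{y\vee\epsilon}\,dy,\qquad\qquad
\beta_0(r)=\begin{cases}r\log r-r+1,&r\ge0,\\ +\infty,&r<0.\end{cases}
\]
Then $\beta_\epsilon''(r)=1/(r\vee\epsilon)$, and $0\le\beta_\epsilon\uparrow\beta_0$ as $\epsilon\downarrow0$. Since $r^+\beta_\epsilon''(r)\le1$, Lemma~\ref{lem:ito} yields
\begin{equation}\label{eq:eps}
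\E\int\beta_\epsilon(u_t)+\frac{1-\theta}2\,\E\int_0^t\!\!\int\frac{\abs{\nabla u_s}^2}{u_s\vee\epsilon}\,ds\le\int\beta_0(u_0)+\frac{cKa}{2N}\,t .
\end{equation}
The right-hand side is finite, because $0\le u_0\in L^2$. By monotone convergence $\E\int\beta_0(u_t)<\infty$, which forces $u_t\ge0$ almost surely. By continuity in $L^2$ this holds for all $t$ simultaneously. So $u$ solves \eqref{eq:rDK}, and it is the only solution by Proposition~\ref{prop:wp} with $b=N^{-1/2}f$. Testing with $\psi=1$ gives $\norm{u_t}_{L^1}=\int u_t=m$. This proves (i).

Now $\int\beta_0(u_t)=\Ent(u_t)-m+1$ and $cKa/2\le C_0M^{d+2}$, so the monotone limit of \eqref{eq:eps} gives \eqref{eq:ent}. Finally, let $A$ be the right-hand side of \eqref{eq:ent} at $t=T$. Then $\sup_{t\le T}\E[\Ent(u_t)]\le A$. Jensen's inequality gives $\Ent(u_T)\ge m\log m$, so that $\lambda\int_0^T\E[\Fis(u_s)]\,ds\le\frac12(A-m\log m)$. The sum of these two bounds is \eqref{eq:ent-sup}.
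\end{proof}

\begin{remark}\label{rem:mass}
Without its last term, \eqref{eq:ent-sup} can fail for $m<1$, whatever the constants. Let $u_0$ be the indicator function of $[0,\frac12)\times\T^{d-1}$. Then $\Ent(u_0)=0$, so such a bound would keep $\frac1T\int_0^T\E[\Fis(u_s)]\,ds$ bounded as $T\to0$. But as $s\to0$ we have $\sqrt{u_s}\to\sqrt{u_0}\notin H^1$ in $L^2$. Hence $\Fis(u_s)=4\norm{\nabla\sqrt{u_s}}^2\to\infty$ almost surely, and $\E[\Fis(u_s)]\to\infty$ by Fatou's lemma.
\end{remark}

\section{Weak error estimate}\label{sec:error}

From now on $N\ge2$ and $\tilde\mu^N_0$ is the probability density \eqref{eq:init}. We first record its two properties from \cite[Lemma~4.3]{DKP}:
\begin{equation}\label{eq:init-bounds}
\Ent(\tilde\mu^N_0)\lesssim\log N,\qquad \abs{\langle\tilde\mu^N_0-\mu^N_0,\psi\rangle}\lesssim N^{-2}\norm\psi_{C^2}.
\end{equation}
The first holds because $\Ent(\tilde\mu^N_0)\le\log\norm{\tilde\mu^N_0}_\infty$ and $\norm{\tilde\mu^N_0}_\infty\le\norm{\rho^N}_\infty\lesssim N^d$. For the second, the pairing is the average over $i$ of $\int_{\R^d}\rho(y)(\psi(x^i+y/N)-\psi(x^i))\,dy$, and the linear term of the Taylor expansion of $\psi$ drops out since $\rho$ is even.

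We treat the particles and the SPDE together. Let $\nu$ be either $\mu^N$ or $\tilde\mu^N$. In both cases $\nu$ takes values in $\Prob$, and for smooth real $\psi$ the process $\langle\nu_t,\psi\rangle-\frac12\int_0^t\langle\nu_s,\Delta\psi\rangle\,ds$ is a continuous martingale with quadratic variation $\frac1N\int_0^tQ_s(\psi)\,ds$, where
\[
Q_s(\psi)=\langle\mu^N_s,\abs{\nabla\psi}^2\rangle\quad\text{if }\nu=\mu^N,\qquad
Q_s(\psi)=\sum_{k\in\Lambda}\abs{\langle f(\tilde\mu^N_s)\nabla\psi,e_k\rangle}^2\quad\text{if }\nu=\tilde\mu^N .
\]
Both quadratic forms satisfy $Q_s(\psi)\lesssim\norm{\nabla\psi}_\infty^2$, the second by Bessel's inequality and $f(r)^2\le cr$.

Fix $t>0$, a function $G\in C^4(\R)$ and a real trigonometric polynomial $\varphi$. Implicit constants may depend on $d$, $c$, $\rho$, $G$ and an upper bound for $\norm\varphi_{C^3}$. Put $\varphi_s=P_{t-s}\varphi$, so that $\norm{\varphi_s}_{C^3}\le\norm\varphi_{C^3}$, and let
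\[
R_s=Q_s(\varphi_s)-\langle\nu_s,\abs{\nabla\varphi_s}^2\rangle
\]
be the error in the quadratic variation. It vanishes for $\nu=\mu^N$.

\begin{lemma}[Two-term expansion]\label{lem:expansion}
For $\mu\in\Prob$ define
\[
U(\mu)=G(\langle\mu,P_t\varphi\rangle)+\frac1{2N}\,G''(\langle\mu,P_t\varphi\rangle)\int_0^t\big\langle\mu,P_s(\abs{\nabla\varphi_s}^2)\big\rangle\,ds .
\]
Then, for both choices of $\nu$,
\[
\abs[\big]{\E[G(\langle\nu_t,\varphi\rangle)]-U(\nu_0)}\lesssim\frac t{N^2}+\frac1N\int_0^t\E\abs{R_s}\,ds .
\]
\end{lemma}

\begin{proof}
Let $\psi$ be a real trigonometric polynomial, that is, a finite sum of eigenfunctions of $\Delta$. By the product rule and polarization, $r\mapsto\langle\nu_r,P_{s-r}\psi\rangle$ is a bounded martingale on $[0,s]$ with quadratic variation $\frac1N\int_0^\cdot Q_r(P_{s-r}\psi)\,dr$. Hence, uniformly in $s$,
\begin{equation}\label{eq:moments}
\E\langle\nu_s,\psi\rangle=\langle\nu_0,P_s\psi\rangle,\qquad
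\Var\langle\nu_s,\psi\rangle\lesssim\frac1N\int_0^s\norm{\nabla P_r\psi}_\infty^2\,dr\lesssim\frac{\norm{\nabla\psi}_\infty^2}N .
\end{equation}
The last step uses $\nabla P_r\psi=(p_r-1)*\nabla\psi$, where the heat kernel $p_r$ on $\T^d$ satisfies $\norm{p_r-1}_{L^1}\lesssim e^{-2\pi^2r}$.

Set $Y_s=\langle\nu_s,\varphi_s\rangle$ and $Z_s=\langle\nu_s,\abs{\nabla\varphi_s}^2\rangle$. It\^o's formula for the bounded martingale $Y$ gives
\begin{equation}\label{eq:itoG}
\E[G(Y_t)]=G(Y_0)+\frac1{2N}\int_0^t\E\big[G''(Y_s)(Z_s+R_s)\big]\,ds .
\end{equation}
The pair $(Y_s,Z_s)$ stays in a fixed bounded rectangle, and by \eqref{eq:moments} both components have variance $O(1/N)$. Expand the $C^2$ function $(y,z)\mapsto G''(y)z$ to first order around the mean $(Y_0,\E Z_s)$. The linear terms have expectation zero, so
\[
\E[G''(Y_s)Z_s]=G''(Y_0)\,\E Z_s+O(1/N)=G''(Y_0)\big\langle\nu_0,P_s(\abs{\nabla\varphi_s}^2)\big\rangle+O(1/N).
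\]
Inserting this in \eqref{eq:itoG} proves the lemma.
\end{proof}

For $G=\exp$, the next result is \cite[Theorem~4.4]{DKP}.

\begin{theorem}\label{thm:error}
Suppose that $\sup_N\theta_N<1$. Let $F(\mu)=G(\langle\mu,\varphi\rangle)$ with $G\in C^4(\R)$ and $\varphi\in C^\infty(\T^d)$. Then for all $t>0$
\begin{equation}\label{eq:general}
\abs{\E[F(\tilde\mu^N_t)]-\E[F(\mu^N_t)]}\lesssim\frac1{N^2}+\frac{t\delta}N+\frac{t+\log N}{NM^2}+\frac{tM^d}{N^2},
\end{equation}
where the constant also depends on $\sup_N\theta_N$. In particular, \eqref{eq:rate} holds if $M=\delta^{-1/2}$ and $\delta\simeq N^{-\frac1{d/2+1}}$.
\end{theorem}

\begin{proof}
We may assume that $\varphi$ is a trigonometric polynomial, because its Fej\'er means converge uniformly and have no larger $C^3$ norm. By \eqref{eq:init-bounds}, $\abs{U(\tilde\mu^N_0)-U(\mu^N_0)}\lesssim(1+t)N^{-2}$. Applying Lemma~\ref{lem:expansion} to both processes, we get
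\begin{equation}\label{eq:reduction}
\abs{\E[F(\tilde\mu^N_t)]-\E[F(\mu^N_t)]}\lesssim\frac{1+t}{N^2}+\frac1N\int_0^t\E\abs{R_s}\,ds,
\end{equation}
where $R$ belongs to $u=\tilde\mu^N$.

We estimate $R$ as in \cite{DKP}. With $h_s=f(u_s)\nabla\varphi_s$, Parseval's identity gives
\[
R_s=\big\langle f(u_s)^2-u_s,\abs{\nabla\varphi_s}^2\big\rangle-\sum_{k\notin\Lambda}\abs{\hat h_s(k)}^2 .
\]
By \eqref{eq:f}, the first term is $O(\delta)$, and the sum is at most
\[
M^{-2}\norm{\nabla h_s}^2\lesssim M^{-2}\big(\norm{f(u_s)}^2+\norm{f'(u_s)\nabla u_s}^2\big)\lesssim M^{-2}\big(1+\Fis(u_s)\big).
\]
Probability densities have non-negative entropy, so \eqref{eq:ent} and \eqref{eq:init-bounds} imply
\[
\int_0^t\E\abs{R_s}\,ds\lesssim t\delta+\frac1{M^2}\Big(t+\log N+\frac{tM^{d+2}}N\Big).
\]
Together with \eqref{eq:reduction} and $M\ge1$, this proves \eqref{eq:general}. For the stated choice of parameters we have $M^{-2}=\delta$ and $N^{-1}\le M^d/N\simeq\delta$. So the right-hand side of \eqref{eq:general} is $O(\delta N^{-1}(t+\log N))$, which is \eqref{eq:rate}.
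\end{proof}

\end{document}
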